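\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Question}[thm]{Question}
\newtheorem{Remark}[thm]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\uP}{\underline{\Pic}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Char}{\operatorname{char}}
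\newcommand{\red}{\operatorname{red}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\tf}{[\tfrac{1}{p}]}
\newcommand{\tw}{[\tfrac{1}{\varpi}]}
\newcommand{\ol}{\overline}
\newcommand{\uG}{\underline{\Gamma}}

\begin{document}
\title[Formal models of line bundles on perfectoid covers]{Formal models of line bundles\\ on perfectoid covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuer has shown that, up to inverting $p$, the Picard group of a large perfectoid cover of good reduction is that of its special fibre. We give a short proof which takes place on the Zariski site of the formal model. It rests on the observation that the formal models of a line bundle form a torsor under a constant sheaf, also at infinite level. The same argument yields Heuer's description of the Picard functor.
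\end{abstract}
\maketitle

\section{Introduction}
This note gives a simpler proof of the main theorem of \cite{Heuer}, which computes Picard groups of perfectoid limits of rigid spaces with good reduction.

We fix a perfectoid field $K$ with ring of integers $\O_K$, maximal ideal $\m$ and residue field $k$ of characteristic $p$. Consider a cofiltered limit
\[\textstyle \X=\varprojlim_{i\in I}\X_i\]
of smooth qcqs formal $\O_K$-schemes along affine maps. We write $X_\infty$ and $X_i$ for the adic generic fibres, and $\ol X$ and $\ol X_i$ for the special fibres. \emph{We assume throughout that $X_\infty$ is a perfectoid space.} The most direct way to relate line bundles on $X_\infty$ and on $\ol X$ would be to pass through $\X$. So we ask:

\begin{Question}\label{q}
Is the map $\Pic(\X)\to\Pic(X_\infty)$ to the analytic Picard group bijective?
\end{Question}

\subsection{The case of good reduction}
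We will see that the answer is always yes (Proposition~\ref{p:models}). This needs no assumption on cohomology, and $p$ need not be inverted. The long exact sequence of reduction modulo $\m$ then gives:

\begin{Theorem}[{Heuer, \cite[Theorems 1.5 and 3.1]{Heuer}}]\label{t:intro}
Suppose that for $j=1,2$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^j_{\an}(X_\infty,\O)=0$ in case $\Char K=0$,
\item $H^j_{\proet}(X_\infty,1+\m\O^+)=0$ in case $\Char K=p$.
\end{enumerate}
Then there is a natural isomorphism, compatible with pullback from the $X_i$,
\[\textstyle\Pic(X_\infty)\tf=\varinjlim_{i\in I}\Pic(\ol X_i)\tf.\]
\end{Theorem}

To answer Question~\ref{q}, we fix a line bundle and look at the set of all its formal models. Over a connected smooth affine formal scheme, a model exists and is unique up to scaling. Being a set of generators of a model is an open condition, so this passes to the limit. The local models therefore form a torsor under a constant sheaf on $\ol X$. It is trivial because the connected components of each $\ol X_i$ are irreducible.

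\begin{Remark}
The argument relates to earlier work as follows.
\begin{enumerate}
\item The only earlier proof of Theorem~\ref{t:intro} that we know is Heuer's. It works on the generic fibres with the sheaf $\ol\O{}^\times=(\O^\times/(1+\m\O^+))\tf$. It uses that the \'etale cohomology of this sheaf commutes with tilde-limits \cite[Proposition 2.10]{Heuer}. It compares its cohomology in several topologies by way of descent of line bundles on perfectoid spaces \cite[Corollary 2.11, Lemma 2.14]{Heuer}. It then relates this cohomology to the special fibre \cite[\S3.1]{Heuer}. We need neither $\ol\O{}^\times$, nor tilde-limits, nor \'etale cohomology, nor this descent. The pro-\'etale site enters only to translate hypothesis (ii). We do keep three ideas from \cite{Heuer}: the exponential, the flasqueness of the constant sheaf of the value group, and successive approximation of principal units.
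\item For projective spaces and smooth proper toric varieties, the route through an integral model and its special fibre was taken by Dorfsman-Hopkins \cite{DH} and Dorfsman-Hopkins--Ray--Wear \cite{DRW}. Our point is that the sheaf of models makes this route available for every tower of good reduction.
\item At finite level, the existence of models is classical \cite[Lemma 6.2.4]{Lut}. We include the proof by determinants, which can be found in work of Li--Reinecke--Zavyalov \cite[\S4.5]{LRZ}. Likewise, Lemma~\ref{l:limit}(1) is a special case of \cite[Corollary 5.4.42]{GR}. We prove it by the usual argument for idempotents in Banach algebras.
\end{enumerate}
\end{Remark}

\subsection{Picard functors}
The proof of Theorem~\ref{t:intro} occupies \S\S\ref{s:lat}--\ref{s:pic}. In \S\ref{s:fun}, which is not needed for it, we run the same argument over the valuation ring of a point of a test space. This recovers the description of the Picard functor of $X_\infty$ in \cite[Theorem 5.3]{Heuer}.

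\section{Lattices in invertible modules}\label{s:lat}
Let $\varpi\in\m$ be a pseudo-uniformiser and let $\Gamma=K^\times/\O_K^\times$. By a \emph{complete algebra} we mean a $\varpi$-adically complete, $\varpi$-torsionfree $\O_K$-algebra $A$. The ideal $\m A$ then lies in the Jacobson radical. We put $\ol A=A/\m A$ and $R=A\tw$, and similarly $R_i=A_i\tw$. We call $A$ \emph{smooth} if $\Spf A$ is smooth over $\O_K$.

\subsection{Recollections}
Adic spaces are understood in Huber's sense. Thus for an affine open $W=\Spf A$ of $\X$, the generic fibre $W_\eta=\Spa(R,R^+)\subseteq X_\infty$ is a sheafy affinoid, where $R^+$ is the integral closure of $A$. We call $W$ \emph{basic} if it is the preimage of an affine open of some $\X_i$. In this case $W=\varprojlim W_i$ for affine opens $W_i=\Spf A_i\subseteq\X_i$, with $i$ large, and $A=(\varinjlim A_i)^\wedge$. The basic opens form a basis of $|\X|=|\ol X|=\varprojlim|\ol X_i|$.

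We use the following standard facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{f:KL} On a sheafy affinoid $\Spa(R,R^+)$ over $K$, the sheaf $\O$ is acyclic, and line bundles are equivalent to invertible $R$-modules \cite[Theorems 2.4.23, 2.7.7]{KL}.
\item\label{f:RG} If $A$ is topologically of finite type, every finitely generated $\varpi$-torsionfree $A$-module is finitely presented \cite[\S7.3, Theorem 4]{Bosch}.
\item\label{f:norm} If $A$ is topologically of finite type, every $0\neq f\in R$ can be written as $cg$ with $c\in K^\times$ and $g\in A\setminus\m A$. Indeed, $f$ has a lift of minimal Gauss norm $|c|$ to a Tate algebra \cite[\S2.3, Corollary 9]{Bosch}. This holds over any non-archimedean field.
\item\label{f:lim} We have $\Pic(\ol X)=\varinjlim\Pic(\ol X_i)$ by \cite[8.5.2, 8.5.5]{EGA}. Cohomology with constant coefficients turns cofiltered limits of spectral spaces along spectral maps into colimits \cite[Tag 0A37]{Stacks}.
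\item\label{f:almost} On an affinoid perfectoid space, $H^j_{\proet}(-,\O^+)$ is killed by $\m$ for $j\geq1$ \cite[Proposition 8.5]{ECD}. We only use this when $\Char K=p$.
\end{enumerate}

\subsection{Lattices over smooth algebras}
\begin{Definition}
Let $A$ be a complete algebra and $L$ an invertible $R$-module. A \emph{lattice} in $L$ is an invertible $A$-submodule $M\subseteq L$ with $M\tw=L$. Let $\Lat(L)$ be the set of lattices. It is functorial for base change in $A$. The group $\uG(\Spf A)$ of locally constant functions to $\Gamma$ acts on it by scaling.
\end{Definition}

\begin{Lemma}\label{l:smooth}
If $A$ is smooth, then $\Lat(L)$ is non-empty and the action of $\uG(\Spf A)$ is simply transitive.
\end{Lemma}
\begin{proof}
Treating the connected components separately, we may assume that $\ol A$ is a regular domain. Choose $d>\dim\ol A$.

\emph{Existence.} Let $N\subseteq L$ be any finitely generated $A$-submodule with $N\tw=L$. By repeated use of \ref{f:RG}, there is an exact sequence
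\[0\to P\to F_{d-1}\to\dots\to F_0\to N\to0\]
with the $F_j$ finite free and $P$ finitely presented. All terms are $\O_K$-flat, so it stays exact modulo $\m$. Hence $P/\m P$ is projective over $\ol A$. For a maximal ideal $\n\subseteq A$, lift a basis of $P_\n/\m P_\n$ to a surjection $A_\n^r\to P_\n$. Its kernel is finitely generated and vanishes modulo $\m$, as $P$ is $\O_K$-flat. So the kernel is zero by Nakayama's Lemma, and $P$ is projective. Inverting $\varpi$ and taking determinants gives $L\cong\det(P)^{\pm1}\tw$, so $L$ contains a lattice.

\emph{Uniqueness.} Any two lattices in $L$ differ by multiplication with a lattice $J$ in $R$. Applying \ref{f:norm} to generators, we can scale $J$ so that $J\subseteq A$ and $J\not\subseteq\m A$. Choose $c\in K^\times$ such that $J'=cJ^{-1}$ has the same two properties. As $\m A$ is prime, so does $JJ'=cA$. This forces $c\in\O_K^\times$. Hence $A=JJ'\subseteq J$, so $J=A$ and the action is transitive. It is free because $cA=A$ again forces $c\in\O_K^\times$.
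\end{proof}

\subsection{Passage to the limit}
Let now $A=(\varinjlim A_i)^\wedge$ for any filtered system of complete algebras. Since $R/\varpi^nA=\varinjlim R_i/\varpi^nA_i$ for all $n$, we have:
\begin{enumerate}[label=$(\ast)$]
\item The image of $\varinjlim R_i$ is dense in $R$. An element of $R_i$ that maps to $\varpi^nA$ lies in $\varpi^nA_i$ after increasing $i$.
\end{enumerate}

\begin{Lemma}\label{l:limit}
Let $L$ be an invertible $R$-module.
\begin{enumerate}
\item For some $i$, the module $L$ is the base change of an invertible $R_i$-module $L_i$.
\item For any such $L_i$, we have $\Lat(L)=\varinjlim_{j\geq i}\Lat(L_i\otimes_{R_i}R_j)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Write $L$ as the image of an idempotent matrix $e$, and choose $n\geq0$ such that $\varpi^ne$ has entries in $A$. By $(\ast)$ there is a matrix $x$ over some $R_i$ with $x\equiv e\bmod\varpi^{3n+1}A$. After increasing $i$, the entries of $\varpi^nx$ lie in $A_i$, and those of $\delta=x^2-x$ lie in $\varpi^{2n+1}A_i$. Replacing $x$ by $x+(1-2x)\delta$ replaces $\delta$ by $\delta^2(4\delta-3)$. Iterating this, we obtain in the limit an idempotent $e'$ over $R_i$ with $e'\equiv e\bmod\varpi^{n+1}A$. The matrix
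\[g=1+(2e-1)(e'-e)\equiv1\bmod\varpi A\]
is invertible and satisfies $eg=ge'$. So $L$ is the base change of the image of $e'$. The locus where this image has rank $\neq1$ is given by an idempotent of $R_i$ that vanishes in $R$. After increasing $i$, this idempotent lies in $\varpi A_i$ and is therefore zero.

(2) Call a finite family of $s_a\in L$ and $t_a\in L^{-1}$ a \emph{frame} if
\[\textstyle s_at_b\in A\ \text{ for all }a,b,\qquad u:=\sum_as_at_a\in1+\varpi A.\]
As $L$ has rank one, $um=\sum_a(mt_a)s_a$ for all $m\in L$. Hence
\[\textstyle M:=\sum_aAs_a=\{m\in L\mid mt_a\in A\text{ for all }a\},\]
and $(s_a,u^{-1}t_a)$ is a dual basis for $M$. So $M$ is projective, of rank one because $A\subseteq R$, and thus a lattice. Conversely, a dual basis for a lattice is a frame. By the displayed formula, two frames $(s,t)$ and $(s',t')$ give the same lattice if and only if all $s_at'_b$ and $s'_at_b$ lie in $A$. By $(\ast)$, this shows that the map from the colimit is injective.

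Given a frame $(s,t)$ of $L$, approximate it by a family $(s',t')$ from a finite level, so closely that $s'_at'_b$, $s_at'_b$ and $s'_at_b$ are all congruent to $s_at_b$ modulo $\varpi A$. By $(\ast)$, this family is a frame at some higher level. It gives the same lattice in $L$, which proves surjectivity.
\end{proof}

\begin{Lemma}\label{l:root}
Assume that the $A_i$ are smooth. If $f\in R$ and $f^n\in A$ for some $n\geq1$, then $f\in A$. In particular, $A$ contains all topologically nilpotent elements, and $\m R^+=\m A$.
\end{Lemma}
\begin{proof}
Since $A$ is open in $R$, property $(\ast)$ reduces us to the case $A=A_i$. For $f\neq0$, write $f=cg$ as in \ref{f:norm}. As $\ol A$ is reduced, $c^{-n}f^n=g^n\notin\m A$, so $c\in\O_K$. For the last claim, $\m R^+=\m^2R^+\subseteq\m A$.
\end{proof}

\section{Picard groups of perfectoid covers}\label{s:pic}
We now prove Theorem~\ref{t:intro} in the more precise form of \cite[Theorem 3.1]{Heuer}.

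\begin{Theorem}\label{t:main}
Reducing a formal model modulo $\m$ defines a homomorphism
\[\textstyle\red:\Pic(X_\infty)\tf\to\varinjlim_{i\in I}\Pic(\ol X_i)\tf.\]
Its composition with the pullback from $\Pic(X_i)$ is induced by the reduction map of $\X_i$.
\begin{enumerate}
\item If \textup{(i)} or \textup{(ii)} holds for $j=1$, then $\red$ is injective. Hence pullback to $X_\infty$ and reduction have the same kernel on $\varinjlim\Pic(X_i)\tf$.
\item If \textup{(i)} or \textup{(ii)} holds for $j=2$, then $\red$ is surjective.
\end{enumerate}
\end{Theorem}

\subsection{Formal models of line bundles}
\begin{Proposition}\label{p:models}
The maps $\Pic(\X)\to\Pic(X_\infty)$ and $\Pic(\X_i)\to\Pic(X_i)$ are bijective.
\end{Proposition}
\begin{proof}
We only use that $X_\infty$ is an adic space, so the second map is the special case of a constant system.

Let $L$ be a line bundle on $X_\infty$. A \emph{model} of $L$ over an open $W\subseteq\X$ is a line bundle on $W$ together with an isomorphism between its generic fibre and $L|_{W_\eta}$. Models have no non-trivial automorphisms, so their isomorphism classes form a sheaf $\cT$ on $\X$, on which $\uG$ acts. For basic $W$, we have $\cT(W)=\Lat(L(W_\eta))$ by \ref{f:KL}. By Lemmas~\ref{l:smooth} and \ref{l:limit}, this set is non-empty, and $\varinjlim\uG(W_i)=\uG(W)$ acts simply transitively on it. Thus $\cT$ is a $\uG$-torsor.

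Each $\ol X_i$ is a finite disjoint union of irreducible spaces, so constant sheaves on it are flasque. By \ref{f:lim},
\begin{equation}\label{eq:const}
\textstyle H^1(\X,\uG)=\varinjlim H^1(\ol X_i,\uG)=0.
\end{equation}
Hence $\cT$ has a global section, which proves surjectivity. Any two global sections differ by scaling with a locally constant function to $K^\times$, so the underlying line bundles on $\X$ are isomorphic. This proves injectivity.
\end{proof}

\subsection{Principal units}
It remains to express the two hypotheses in terms of the Zariski sheaf $\cU=1+\m\O_\X$.

\begin{Lemma}\label{l:units}
For all $j\geq0$, we have
\begin{enumerate}
\item $H^j(\X,\cU)\tf=H^j(\X,\O_\X)\tf=H^j_{\an}(X_\infty,\O)$ if $\Char K=0$,
\item $H^j(\X,\cU)=H^j_{\proet}(X_\infty,1+\m\O^+)$ if $\Char K=p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The exponential identifies $p^2\O_\X$ with $1+p^2\O_\X\subseteq\cU$. The quotient is a $p$-power torsion sheaf, because $(1+x)^{p^n}\to1$ for $x\in\m A$. So $\cU\tf\cong\O_\X\tf$. By \ref{f:KL}, this is the derived pushforward of $\O_{X_\infty}$ to $\X$. As $\X$ is qcqs, cohomology commutes with inverting $p$.

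(2) We first show that $1+\m\O^+$ has no higher pro-\'etale cohomology on affinoid perfectoid spaces. By Cartan's criterion \cite[Tag 03F9]{Stacks}, it suffices to show this for the \v{C}ech cohomology of finite covers by affinoid perfectoids. Let $D^\bullet$ be the \v{C}ech complex of $\O^+$ for such a cover. By \ref{f:almost}, its higher cohomology is killed by $\m$. As $\m$ is flat and $\m=\m^2$, the complex $\pi\m D^\bullet\cong\m\otimes D^\bullet$ is exact in positive degrees for every $0\neq\pi\in\m$.

Let $1+x\in1+\m D^j$ be a multiplicative cocycle with $j\geq1$. Choose $\pi$ with $x\in\pi\m D^j$. The cocycle condition gives $dx\in\pi^2\m D^{j+1}$. By exactness, $dx=dx'$ with $x'\in\pi^2\m D^j$, and then $x-x'=dy$ with $y\in\pi\m D^{j-1}$. Dividing $1+x$ by the coboundary of $1+y$ leaves a cocycle in $1+\pi^2\m D^j$. Repeat this with $\pi^2,\pi^4,\dots$ in place of $\pi$. The product of the resulting cochains $1+y$ converges in $1+\pi D^{j-1}$, and its coboundary is $1+x$.

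Now let $W=\Spf A$ be basic. The structure sheaf of $X_\infty$ is perfect, so $R=\O(W_\eta)$ is a perfect complete Tate ring. That is, $W_\eta$ is affinoid perfectoid \cite[Proposition 3.5]{ECD}. By the above and Lemma~\ref{l:root},
\[R\Gamma_{\proet}(W_\eta,1+\m\O^+)=1+\m R^+=\cU(W).\]
So $\cU$ is the derived pushforward of $1+\m\O^+$ to $\X$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:intro}]
The exact sequence $1\to\cU\to\O_\X^\times\to\O_{\ol X}^\times\to1$ of Zariski sheaves gives an exact sequence
\begin{equation}\label{eq:les}
H^1(\X,\cU)\to\Pic(\X)\to\Pic(\ol X)\to H^2(\X,\cU).
\end{equation}
The second term is $\Pic(X_\infty)$ by Proposition~\ref{p:models}, and the third is $\varinjlim\Pic(\ol X_i)$ by \ref{f:lim}. Inverting $p$, we obtain the map $\red$. It is compatible with reduction on $\X_i$ because models pull back to models. By Lemma~\ref{l:units}, the hypothesis in degree $j$ implies $H^j(\X,\cU)\tf=0$.
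\end{proof}

\begin{Remark}
The statement of \cite[Theorem 3.1]{Heuer} also mentions a sufficient condition for (ii), which we verify for completeness along the same lines as there. Let $\Char K=p$, let $C$ be a completed algebraic closure, and let $\O^\sharp$ be the structure sheaf of an untilt to characteristic $0$. The condition is that $\O^\sharp$ and $\Q_p$ have no cohomology on $X_{\infty,C}$ in degrees $1$ and $2$, and that either $K=C$ or $\O_C\to\O^+(X_{\infty,C})$ is an almost isomorphism.

The pro-\'etale exact sequence $0\to\Q_p\to1+\m\O^+\to\O^\sharp\to0$ of \cite[Propositions II.2.2, II.2.3]{FS} gives (ii) over $C$. If $K\neq C$, let $G$ be the absolute Galois group. Evaluate $1+\m\O^+$ on a hypercover of $X_{\infty,C}$ by finite disjoint unions of affinoid perfectoid opens. This gives a complex $E^\bullet$ of $\Q_p$-Banach spaces, with unit balls $1+\varpi\O^+$. By the acyclicity proved in Lemma~\ref{l:units}, the complex $C^0(G^a,E^\bullet)$ of continuous maps computes the cohomology on $X_{\infty,C}\times G^a$. It is exact in degrees $1$ and $2$, since $E^\bullet$ is and continuous linear surjections of $\Q_p$-Banach spaces split. So rows $1$ and $2$ of the \v{C}ech spectral sequence of $X_{\infty,C}\to X_\infty$ vanish. As $H^0(E^\bullet)=1+\m\O_C$, row $0$ is the \v{C}ech complex of $\Spa(C)\to\Spa(K)$, which we have seen is exact in positive degrees. This gives (ii).
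\end{Remark}

\section{Picard functors}\label{s:fun}
In this section $K$ is algebraically closed of characteristic $0$, and $Y=\Spa(S,S^+)$ ranges over affinoid perfectoid spaces over $K$. Let $\uP_{X_\infty}$ be the \'etale sheafification of $Y\mapsto\Pic(X_\infty\times Y)$. For a $k$-scheme $P$, let $P^\diamondsuit$ be that of $Y\mapsto P(S^+/\m)$. (Heuer defines $P^\diamondsuit$ by analytic sheafification, which gives the same sheaf \cite[Lemma 5.2]{Heuer}. Our isomorphism will exist already after analytic sheafification.)

\begin{Theorem}[{cf.\ \cite[Theorem 5.3]{Heuer}}]\label{t:fun}
If the $\X_i$ are proper and $H^j_{\an}(X_\infty,\O)=0$ for $j=1,2$, then the Picard schemes $\uP_{\ol X_i}$ satisfy
\[\textstyle\uP_{X_\infty}\tf=\varinjlim_{i\in I}(\uP_{\ol X_i})^\diamondsuit\tf.\]
\end{Theorem}
The hypothesis in \cite{Heuer} is that $H^j(X_\infty,\O^+)$ is almost zero for $j=1,2$, which implies ours.

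\subsection{Preparation: two lemmas}
The first lemma serves only to make \ref{f:KL} available on $X_\infty\times Y$.

\begin{Lemma}\label{l:perf}
For every basic open $W=\Spf A$, the ring $R$ is perfectoid. Hence $W_\eta\times Y$ is affinoid perfectoid, with ring $(A\hotimes S^+)\tf$.
\end{Lemma}
\begin{proof}
Cover $W_\eta$ by finitely many rational subsets that are affinoid perfectoid. Let $R'$ be the product of their rings, and put $A'=R'^\circ$. The module $\Omega_n=\Omega^1_{(A/p^n)/\O_K}$ is flat over $A/p^n$ since the $A_i$ are smooth. So $N=\varprojlim_n\Omega_n\otimes_AA'$ is $p$-adically complete and torsionfree. By the quotient rule, $d:A\to N$ extends to a continuous derivation $R'\to N\tf$. Thus $dA'\subseteq p^mN$ for some $m\in\Z$. Every element of $A'$ has the form $x^p+py$ with $x,y\in A'$, so the same holds for $m+1$. Therefore $d=0$.

If $a\in A$ maps to $p^2A'$, then $a/p$ is topologically nilpotent in $R'$, hence in its closed subring $R$. So $a\in pA$ by Lemma~\ref{l:root}. By flatness, the kernel of $\Omega_2\to\Omega_2\otimes_AA'$ thus lies in $p\Omega_2$. It follows that $d:A/p\to\Omega_1$ vanishes. By the Cartier isomorphism \cite[Theorem 7.2]{Katz}, the kernel of $d$ on each $A_i/p$ consists of $p$-th powers. So Frobenius $A/p^{1/p}\to A/p$ is surjective. It is injective by Lemma~\ref{l:root}, and hence $R$ is perfectoid \cite[Lemma 5.6]{PS}.
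\end{proof}

\begin{Lemma}\label{l:val}
Let $V$ be a complete algebra that is a valuation ring, with value group $\Gamma_V$. Let $A$ be smooth with $\ol A$ a domain, and let $B=A\hotimes V$. Then every invertible $B\tf$-module contains a lattice, and $\Gamma_V$ acts simply transitively on its lattices.
\end{Lemma}
\begin{proof}
We check that the proof of Lemma~\ref{l:smooth} applies. Fact \ref{f:RG} holds for algebras topologically of finite type over $V$, of any height \cite[Chapter 0, \S9.2(a)]{FK}. At a maximal ideal $\n\subseteq B$, we reduce modulo $\mathfrak q=\n\cap V$ instead of $\m$. The ring $B_\n/\mathfrak qB_\n$ is a local ring of $\ol A\otimes_k\kappa(\mathfrak q)$, so it is regular of dimension $\leq\dim\ol A$. This gives existence.

For uniqueness, we replace $\m$ by the maximal ideal $\m_V$. The ideal $\m_VB$ is prime because $k$ is algebraically closed, so it remains to check \ref{f:norm}. Consider the non-archimedean field $F=V\tf$. We have $\m\O_F\subseteq V\subseteq\O_F$, and $\ol V=V/\m\O_F$ is a valuation ring of the residue field $\kappa$ of $F$. The ring $B$ is the preimage of $\ol A\otimes_k\ol V$ under $A\hotimes\O_F\to\ol A\otimes_k\kappa$. By \ref{f:norm} over $F$, we can scale any $0\neq f\in B\tf$ into $A\hotimes\O_F$ so that its reduction is non-zero. Expand the reduction in a $k$-basis of $\ol A$, and divide $f$ by a lift of the coefficient that is largest with respect to $\ol V$. The result lies in $B\setminus\m_VB$.
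\end{proof}

\subsection{Proof of Theorem~\ref{t:fun}}
Put $\X_Y=\X\times\Spf S^+$. We claim that the map of presheaves
\begin{equation}\label{eq:rel}
\Pic(\X_Y)\to\Pic(X_\infty\times Y)
\end{equation}
is bijective on the analytic stalk at every $y\in Y$. Let $Y'$ run through the rational neighbourhoods of $y$. Then $V=(\varinjlim\O^+(Y'))^\wedge$ is the completed valuation ring of $y$, and each element of $\Gamma_V$ is represented by a unit on some $Y'$. Let $L$ be a line bundle on $X_\infty\times Y$. For quasi-compact open $W\subseteq\X$, set
\[\textstyle\cT(W)=\varinjlim_{Y'}\{\text{models of $L$ over }W\times\Spf\O^+(Y')\}/\cong.\]
This defines a sheaf on $\X$, since filtered colimits commute with finite limits. For basic $W=\Spf A$, Lemma~\ref{l:perf}, \ref{f:KL} and Lemma~\ref{l:limit}(2) identify $\cT(W)$ with the set of lattices in an invertible $(A\hotimes V)\tf$-module. By Lemma~\ref{l:limit} for the system $A_i\hotimes V$ and Lemma~\ref{l:val}, the sheaf $\cT$ is a torsor under the constant sheaf of $\Gamma_V$. It is trivial as in \eqref{eq:const}. So $L$ has a model over some $\X_{Y'}$, and any two models are isomorphic as line bundles after shrinking $Y'$. This proves the claim.

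Next we show $H^j(\X_Y,\O)\tf=0$ for $j=1,2$. Let $D^\bullet$ be the \v{C}ech complex of $\O_\X\tf$ for a finite basic cover. As $\X$ is separated, $D^\bullet$ is exact in degrees $1$ and $2$, and the groups in question are $H^j(D^\bullet\hotimes_KS)$. Every cocycle comes from a cocycle in $D^\bullet\hotimes_KS_0$ for a closed subspace $S_0\subseteq S$ of countable type, and $S_0$ is isomorphic to $K^n$ or to the space of null sequences \cite[Proposition 10.4, Corollary 17.5]{Schneider}. It is thus a null sequence of cocycles in $D^j$. By the open mapping theorem, it is the coboundary of a null sequence in $D^{j-1}$.

The sequence \eqref{eq:les} and the first equality in Lemma~\ref{l:units}(1) hold for $\X_Y$ with the same proofs. They give
\[\textstyle\Pic(\X_Y)\tf=\Pic(\ol X\otimes_kS^+/\m)\tf=\varinjlim_i\Pic(\ol X_i\otimes_kS^+/\m)\tf.\]
Each component of $\ol X_i$ has a $k$-point, so $\uP_{\ol X_i}$ is the Zariski sheafification of $T\mapsto\Pic(\ol X_i\times T)$. Zariski covers of $\Spec(S^+/\m)$ pull back to analytic covers of $Y$. Hence the right hand side sheafifies to $\varinjlim_i(\uP_{\ol X_i})^\diamondsuit\tf$. By the claim about \eqref{eq:rel}, the left hand side sheafifies to $\uP_{X_\infty}\tf$.\qed

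\begin{thebibliography}{99}
\bibitem{Bosch} S.~Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math.\ 2105, Springer, 2014.
\bibitem{DH} G.~Dorfsman-Hopkins, \emph{Projective geometry for perfectoid spaces}, arXiv:1910.05487.
\bibitem{DRW} G.~Dorfsman-Hopkins, A.~Ray, P.~Wear, \emph{On Picard groups of perfectoid covers of toric varieties}, arXiv:2011.03613.
\bibitem{FS} L.~Fargues, P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem{FK} K.~Fujiwara, F.~Kato, \emph{Foundations of rigid geometry I}, EMS, 2018.
\bibitem{GR} O.~Gabber, L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math.\ 1800, Springer, 2003.
\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV$_3$}, Publ.\ Math.\ IH\'ES 28 (1966).
\bibitem{Heuer} B.~Heuer, \emph{Line bundles on perfectoid covers: case of good reduction}, arXiv:2105.05230.
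\bibitem{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ.\ Math.\ IH\'ES 39 (1970).
\bibitem{KL} K.~Kedlaya, R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).
\bibitem{LRZ} S.~Li, E.~Reinecke, B.~Zavyalov, \emph{Relative Poincar\'e duality in nonarchimedean geometry}, arXiv:2410.08200.
\bibitem{Lut} W.~L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Springer, 2016.
\bibitem{Schneider} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.
\bibitem{PS} P.~Scholze, \emph{Perfectoid spaces}, Publ.\ Math.\ IH\'ES 116 (2012).
\bibitem{ECD} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\end{thebibliography}
\end{document}
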